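\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ell}{{\mathcal E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\U}{{\mathcal U}}

\begin{document}

\title{Components of spaces of scalar elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of complex elliptic forms of even degree $d$ in $n$ variables is shown to be disconnected if $n$ is large and $300\log_2 n\le d\le n^{1/7}$. Thus the homotopy class of the symbol does not determine the homotopy class of an elliptic differential operator of given order, even for a single equation. The logarithm of the number of components is found up to a factor polynomial in $d$.
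\end{abstract}

\maketitle

\section{Introduction}

A homogeneous polynomial $P:\R^n\to\C$ of degree $d$ is {\em elliptic} if it vanishes only at the origin, i.e. if it is the principal symbol of a scalar elliptic operator with constant coefficients. Elliptic forms fill an open subset $\Ell(n,d)$ of the space $\C^D$ of all forms, $D=\binom{n+d-1}{d}$. I.~M.~Gelfand \cite{Gel} posed the problem of classifying elliptic equations and systems up to deformations preserving ellipticity. Its simplest case, that of one equation of fixed order, is the problem of the connected components of $\Ell(n,d)$.

For $n=2$ there are $d+1$ components, distinguished by the winding number of $P$ on the unit circle. For $n\ge3$ the degree must be even, and $P$ has a continuous even logarithm on the unit sphere. The formula $P^{1-\tau}|\xi|^{d\tau}$ then connects any elliptic operator with a power of the Laplacian through {\em pseudodifferential} operators. So no homotopy invariant of the symbol as a continuous map can separate components of $\Ell(n,d)$, and the question is whether this space is connected.

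A form is {\em strongly elliptic} if its values on the unit sphere lie in an open half-plane bounded by a line through $0$. All such forms belong to the component of $|\xi|^d$. If $d=2$ and $n\ge 3$, there are no other elliptic forms, by Finsler's theorem (see \cite{Cal}). We show that in general the answer to the question is negative. Everywhere below $n$ exceeds a sufficiently large absolute constant, $d$ is even, and
\begin{equation}\label{range}
300\log_2 n\le d\le n^{1/7}.
\end{equation}

\begin{theorem}\label{main1}
There is an elliptic form of degree $d$ in $n$ variables which cannot be connected within $\Ell(n,d)$ with any strongly elliptic form.
\end{theorem}

\begin{theorem}\label{main2}
The number of connected components of $\Ell(n,d)$ is at least $2^{nD/(1000d^4)}$ and at most $d^{\,3nD}$.
\end{theorem}

If $d=O(\log n)$, the logarithms of these two bounds differ only by a factor polynomial in $\log n$.

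\begin{corollary}\label{cor}
The lower bound of Theorem \ref{main2} holds also for

1$)$ the number of components of the space of real elliptic $2\times2$ systems of order $d$ in $n$ variables with positive determinant of the symbol;

2$)$ the number of rigid isotopy classes of non-singular complete intersections of two real hypersurfaces of degree $d$ in $\mathbb P^{n-1}$ having no real points.
\end{corollary}

\begin{remark}
For the homotopy classification of systems in two variables see \cite{Fro}, \cite{LS}; for further work on systems see \cite{She}, \cite{Che}. We know of no earlier example of a disconnected space $\Ell(n,d)$ with $n\ge3$. Spaces of tuples of real forms without common real zeros were compared with spaces of continuous maps in \cite{AKY}, in the case when there are more forms than variables; here there are only two forms. Our theorems say nothing about pairs $(n,d)$ outside the range (\ref{range}), in particular about small $n$.
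\end{remark}

The imaginary part of each of our forms has $2^{n-1}$ very small ovals, and the real part has a prescribed sign on each of them. The difficulty is to prevent the ovals from shrinking and disappearing. In \S\ref{model} we describe a degenerate model, in which the ovals are magnified to round spheres and the real part is constant on each sphere. In \S\ref{realiz} this model is perturbed to an actual elliptic form. In \S\ref{inf} we prove that the prescribed signs make the model infinitesimally rigid, up to a very small error and obvious symmetries. In \S\ref{comp} we deduce that a whole component of $\Ell(n,d)$ stays close to the model, and count such components.

\begin{remark}
The idea of trapping a configuration near a degenerate infinitesimally rigid one was used for linkages in \cite{CDR}. The registers of \S\ref{model} exploit the classical fact that the signs of a linear function on the vertices of a cube can force its coefficients to grow exponentially, see \cite{MK}.
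\end{remark}

\section{Results of H.~Warren and O.~Benoist}

\begin{theorem}[see \cite{War}]\label{warren}
The complement of the zero set of a polynomial of degree $p\geq 1$ in $\R^l$ has at most $6(2p)^l$ components. Any $j\ge l$ polynomials of degrees $\le p$ in $\R^l$ realize at most $(11pj/l)^l$ different strings of non-zero signs.
\end{theorem}

\begin{theorem}[see \cite{Ben}, \S1.2]\label{benoist}
The pairs of forms of degree $d\ge2$ in $n\geq 3$ variables, whose common zero scheme in $\mathbb P^{n-1}$ is not smooth of codimension $2$, are the zeros of a polynomial with rational coefficients of degree $n(n-1)d(d-1)^{n-2}$.
\end{theorem}

These theorems imply the upper bound in Theorem \ref{main2}. Indeed, a transversal real common zero of $\operatorname{Re}P$ and $\operatorname{Im}P$ survives small perturbations. Hence the boundary of $\Ell(n,d)\subset\R^{2D}$ lies in the hypersurface of Theorem \ref{benoist}, and any component of $\Ell(n,d)$ contains a component of the complement of this hypersurface. There are at most $6(2n^2d^{n-1})^{2D}\le d^{\,3nD}$ of the latter.

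\section{Model systems}\label{model}

\subsection{Notation}
Set
$$m=n-1,\qquad N=[d/100],\qquad L=[m/(100d^4)],\qquad \rho=2^{-L/2}.$$
The letter $\Lambda$ denotes various positive numbers of size $m^{O(d^2)}$; all constants in $O(\cdot)$ are absolute. By (\ref{range}), $L/(d^2\log m)\to\infty$ as $n\to\infty$, so $\Lambda\rho^{1/2}\to0$ for each of these numbers.

We use variables $x=(x_1,\dots,x_m)$ of degree 1 and $y=(y_1,\dots,y_m)$ of degree 2. The word ``degree'' refers to this grading, while the {\em $y$-degree} is the ordinary degree in $y$. The norm of a polynomial is the sum of the absolute values of its coefficients, and the norm of a collection of polynomials is the sum of their norms. A number or a polynomial is {\em negligible} if its norm is at most $\Lambda\rho^2$. We write $\varphi\approx\psi$ if $\varphi-\psi$ is negligible.

Let $Z=\{\pm1\}^m$, and let $\A=\R[x,y]/(x_1^2-1,\dots,x_m^2-1)$ be the ring of polynomial functions on $Z\times\R^m$. We identify its elements with their representatives multilinear in $x$; this defines their norms and degrees. Denote by $V_j\subset\A$ the space of elements of degree $\le j$. For $w\subset\{1,\dots,m\}$ set $x^w=\prod_{i\in w}x_i$. In $\A$ we have $x^wx^{w'}=x^{w+w'}$, where $+$ is the symmetric difference. The number $|w+w'|$ is the {\em distance} between $w$ and $w'$.

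We use two standard estimates. First, for a polynomial of ordinary degree $O(d)$ in at most $n$ variables, the norm is at most $m^{O(d)}$ times the maximum of its modulus on the unit ball (on the unit sphere, if it is homogeneous). This follows from interpolation along lines and polarization. Second, for a multilinear polynomial of degree $\le d+2$ in at most $m$ variables, the norm is at most $m^{O(d)}$ times the maximum of its modulus on any Hamming ball of radius $d+2$ in the cube. This follows from the M\"obius inversion formula.

\subsection{Groups of variables}
We split the indices $1,\dots,m$, and the corresponding variables $x_i$, into the following disjoint groups.
\begin{itemize}
\item The {\em core} $C$ of cardinality $N$.
\item The {\em blocks}, each of cardinality $d$. They are distributed among $d+2$ {\em registers} $J=0,\dots,d+1$. Each register has $10d$ blocks of each {\em level} $j=0,\dots,L$, and additionally $d$ {\em radial} blocks.
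\item $d$ {\em zones}. Each zone consists of $3d/2$ {\em carrier indices}, one {\em reference index}, and $d+2$ {\em switches}, one for each register.
\item The remaining indices, which are called {\em free}.
\end{itemize}
The {\em variables of a register} are those of its blocks and its $d$ switches. There are at most $m/(9d)$ non-free indices. Therefore the number $K$ of $d$-element sets of free indices satisfies
\begin{equation}\label{K}
K\ge\left(1-\tfrac1{2d}\right)^dD\ge D/2 .
\end{equation}

\subsection{Tests and carriers}
Take a maximal subgroup of the group of subsets of $C$ in which all distances between distinct elements are at least 13. By maximality it has at least $2^N/N^{12}$ elements, which is more than $2m+2$ by (\ref{range}). Choose its elements $a_0,\dots,a_m$ so that the sets $\emptyset,a_0,a_i,a_i+a_0$ ($1\le i\le m$) are all different, and set
$$s=|y|^2+(1+x^{a_0})\sum_{i=1}^m x^{a_i}y_i\in\A .$$
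The {\em tests} are the following polynomials $t(\sigma)$ in an auxiliary variable $\sigma$:
\begin{align}
& x^{C+w}\sigma, && w\subset C;\label{t1}\\
& (x^{C+a_i}-x^{C+a_i+a_0})\sigma, && 1\le i\le m;\label{t2}\\
& x^{C+a_0}\sigma^2-2x^C\sigma.\label{t3}
\end{align}
Each $t(s)\in\A$ is non-zero and has degree at most $N+8$. In cases (\ref{t2}) and (\ref{t3}) the terms containing $x^C$ cancel; in the latter case this is because the coefficient of $x^{a_0}$ in $s^2$ is $2|y|^2$. Every other term misses at least 13 core variables. Hence
\begin{equation}\label{drop}
\deg t(s)\le N-9\ \text{ in case (\ref{t2})},\qquad \deg t(s)\le N-5\ \text{ in case (\ref{t3})}.
\end{equation}

In each zone we choose subsets of its carrier indices, called {\em carriers}: one of cardinality $d-\deg t(s)$ for each test $t$, and one of cardinality $d-2$ for each index $i$ outside this zone. We require that
\begin{equation}\label{far}
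\text{the distance between any two carriers is greater than } 2(N+9).
\end{equation}
This is automatic for different zones. In one zone we need at most $2^{N+1}$ carriers. A maximal family of subsets of a $d/2$-element set satisfying (\ref{far}) has at least $2^{d/2}/\sum_{j\le d/40}\binom{d/2}{j}>2^{d/3}$ members. We take such subsets and complete them to the required cardinalities by the other $d$ carrier indices.

\subsection{The model}
Set $H=m^{2d}$. For each register $J$ define
$$u_{J,j}=\frac12\sum_{w\text{ of level }j}x^w,\qquad h_J=H\sum_{j=0}^L2^{-j}u_{J,j},\qquad r_J=\sum_{w\text{ radial}}x^w,$$
where $w$ runs over blocks of $J$. On $Z$, the functions $u_{J,j}$ take all integer values from $-5d$ to $5d$, and $r_J$ takes the values $-d,-d+2,\dots,d$. All these values can be chosen independently.

For each zone and each index $i$ outside it define the {\em tag}
\begin{equation}\label{tag}
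x^c(1+x_\zeta)(1+x_i+x_o).
\end{equation}
Here $c$ is the carrier of $i$ in this zone, $o$ is the reference index of the zone, and $\zeta$ is the switch in this zone of the register whose blocks contain $i$ (of register 0, if $i$ is in no block). Set
$$r=m^2+\sum_J r_J+(\text{the sum of all tags}),\qquad G(\sigma)=\sigma^k+\sum x^c\,t(\sigma),$$
where $k=[(d-N)/4]$, and the last sum is taken over all tests $t$ and their carriers $c$ in all zones. By construction, $G(s)\in V_d$. Denote by $G'\in\A$ the value of $dG/d\sigma$ at $\sigma=s$. It involves only $y$ and the core and carrier variables.

Finally, choose a collection $b$ of $K$ numbers $b_v\in[0,1]$, indexed by the $d$-element sets $v$ of free indices, and define elements of $V_d$ by
$$f^0=G(s)+\sum_J h_J+\sum_v b_vx^v+\theta,\qquad g^0=s-r .$$
For each $z\in Z$ the set $W_z=\{y\mid g^0(z,y)=0\}$ is a sphere of radius between $m/2$ and $2m$, whose center has length at most $\sqrt m$. The function $f^0(z,\cdot)$ is constant on $W_z$; denote this constant by $\gamma(z)$. We choose $\theta\in[0,1]$ so that all $\gamma(z)$ are non-zero. The norms of $f^0,g^0$ and $G'$ are at most $m^{O(d)}$, and
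\begin{equation}\label{H}
\Bigl|\gamma(z)-\sum_Jh_J(z)\Bigr|\le H\qquad\text{for all }z\in Z.
\end{equation}

\begin{definition}
A {\em system} is a collection $(E_1,\dots,E_m,f,g)$ of elements of $\R[x,y]$ with $\deg E_i\le2$ and $\deg f,\deg g\le d$. It is {\em regular} if the constant matrix $(\partial E_i/\partial y_j)$ is invertible. In this case the equations $E_i=0$ define a quadratic map $y=y(x)$, and the system {\em represents} the form $P(x_0,x)$ of degree $d$ given by
$$P(1,x)=f(x,y(x))+\sqrt{-1}\,g(x,y(x)).$$
The {\em model} is the non-regular system $(x_1^2-1,\dots,x_m^2-1,f^0,g^0)$.
\end{definition}

\section{Realization}\label{realiz}

\subsection{Ovals}
The {\em variation} $(e_1,\dots,e_m,\delta f,\delta g)\in V_2^m\times V_d^2$ of a system is the image in $\A^{m+2}$ of its difference with the model. For any element of $V_2^m\times V_d^2$ set
\begin{equation}\label{dot}
\dot f=\delta f-\frac12\sum_i e_ix_i\frac{\partial f^0}{\partial x_i},\qquad
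\dot g=\delta g-\frac12\sum_i e_ix_i\frac{\partial g^0}{\partial x_i}.
\end{equation}
These are elements of $V_{d+2}$.

Consider a system at distance $\varepsilon\le\rho^{1/2}$ from the model. For $z\in Z$ let $S_z$ be the set of real solutions of the equations $E_i=0$ with $\max|x_i-z_i|\le1/2$ and $|y|\le m^d$. Let $O_z$ be the zero set of $g$ on $S_z$.

\begin{lemma}\label{oval}
The set $S_z$ is a graph over the ball $|y|\le m^d$, and $|x-z|\le\Lambda\varepsilon$ on it. In the coordinates $y$, the set $O_z$ is a radial graph over $W_z$ depending continuously on the system. At the point of $O_z$ lying over $y\in W_z$,
\begin{equation}\label{lin}
\bigl|f-\gamma(z)-(\dot f-G'\dot g)(z,y)\bigr|\le\Lambda\varepsilon^2 .
\end{equation}
\end{lemma}

\begin{proof}
In the domain considered, all monomials of degree $\le d$ and their derivatives of order $\le 3$ are bounded by $\Lambda$. For fixed $y$, the equations $x_i=z_i\sqrt{x_i^2-E_i(x,y)}$ describe the fixed point of a contraction. By Taylor's formula, $x_i=z_i(1-e_i(z,y)/2)$ up to $\Lambda\varepsilon^2$ in the $C^1$-norm. Hence on $S_z$ the functions $f$ and $g$ are equal to $(f^0+\dot f)(z,y)$ and $(g^0+\dot g)(z,y)$ with the same accuracy.

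So $g$ can vanish only within distance $\Lambda\varepsilon$ of $W_z$. There its derivative along the rays from the center of $W_z$ exceeds 1, and each ray contains exactly one zero. At this zero we have $g^0=-\dot g$ and $f^0=\gamma(z)+G'g^0$ up to $\Lambda\varepsilon^2$, where all these functions are evaluated at $x=z$. This implies (\ref{lin}).
\end{proof}

\begin{definition}
A system within distance $\rho^{1/2}$ of the model is {\em admissible} if for every $z\in Z$ the function $f$ has the sign of $\gamma(z)$ everywhere on $O_z$.
\end{definition}

Admissibility is an open condition, satisfied by the model. Since the sets $O_z$ are connected, we also have the following statement.

\begin{lemma}\label{persist}
Suppose that a path within distance $\rho^{1/2}$ of the model consists of regular systems representing elliptic forms. If one of them is admissible, then all are. \hfill$\Box$
\end{lemma}

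\subsection{Elliptic forms near the model}
The groups $GL_2(\R)$ and $GL_n(\R)$ act on $\Ell(n,d)$ by real linear transformations of $\C=\R^2$ and of $\R^n$.

\begin{definition}
The set $\U_b$ consists of all $P\in\Ell(n,d)$ such that, for some $T\in GL_2(\R)$ and $M\in GL_n(\R)$, the form $T\circ P\circ M$ is represented by a regular admissible system within distance $\rho$ of the model with parameter $b$.
\end{definition}

\begin{proposition}\label{nonempty}
Each set $\U_b$ is non-empty.
\end{proposition}

\begin{proof}
Consider the regular system
$$E_i=x_i^2-1-\varepsilon'y_i,\qquad f=f^0,\qquad g=g^0+\varepsilon|x|^{d-4}|y|^2 .$$
For small $\varepsilon,\varepsilon'>0$ it is admissible and lies within distance $\rho$ of the model. Fix $\varepsilon$ so small that $f^0(z,\cdot)$ has no zeros on the sphere $g(z,\cdot)=0$ for any $z\in Z$.

Homogenize the system by a variable $x_0$, and let $(x_0,x)$ run over the unit sphere. Then $g$ is the sum of $(x_0^{d-4}+\varepsilon|x|^{d-4})|y|^2$ and terms of $y$-degree $\le1$. So the zero set of $g$ is compact, and it does not depend on $\varepsilon'$. If the represented form had a real zero for arbitrarily small $\varepsilon'$, then in the limit we would get a common zero of $f$ and $g$ with all $x_i^2=x_0^2$. This contradicts the choice of $\varepsilon$.
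\end{proof}

\section{Infinitesimal calculations}\label{inf}

Fix a block $w_0$ of level 0 and a radial block $w_1$, both in register 0.

\begin{definition}
An element $(e,\delta f,\delta g)\in V_2^m\times V_d^2$ is {\em normalized} if
\begin{itemize}
\item[(n1)] $e_i$ has no constant term and no monomials containing $x_i$;
\item[(n2)] the monomial $x_l$ does not occur in $e_{l+1}$ (indices are taken modulo $m$);
\item[(n3)] the monomials $x^{w_0}$ and $x^{w_1}$ occur neither in $\delta f$ nor in $\delta g$;
\item[(n4)] no monomial of $x^{a_i}V_2$, $1\le i\le m$, occurs in $\delta g$.
\end{itemize}
\end{definition}

\begin{proposition}\label{rigid}
Suppose that a normalized element of norm $\le1$ satisfies
\begin{equation}\label{ineq}
\operatorname{sign}\gamma(z)\cdot\bigl(\gamma(z)+(\dot f-G'\dot g)(z,y)\bigr)\ge-\Lambda\rho^2
\end{equation}
for all $z\in Z$ and $y\in W_z$. Then it is negligible.
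\end{proposition}

The proof occupies the rest of this section.

\subsection{From inequalities to equations}
For a register $J$, let $\pi_J:\A\to\A$ substitute, in the multilinear representative, $0$ for the block variables of $J$ and $-1$ for its switches. These linear operators commute and do not increase the norm. If $\varphi$ does not involve the variables of $J$, then $\pi_J(\varphi\psi)=\varphi\,\pi_J\psi$. For $\varphi\in V_{d+2}$ set
$$\alpha_{J,j}\varphi=\frac1{5d}\sum_{w\text{ of level }j}\pi_J(x^w\varphi),\qquad
\beta_J\varphi=\frac1d\sum_{w\text{ radial}}\pi_J(x^w\varphi),$$
where $w$ runs over blocks of $J$. These operators decrease the degree by at least $d$, so the element
$$\varphi_J=\pi_J\varphi-H^{-1}(\alpha_{J,0}\varphi)\,\pi_Jf^0+(\beta_J\varphi)\,\pi_Jg^0$$
again belongs to $V_{d+2}$.

\begin{lemma}\label{register}
For every register $J$ we have $\dot f_J\approx G'\dot g_J$.
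\end{lemma}

\begin{proof}
Choose initial values $\pm1$ of the block variables of the other registers $J'$ so that all $u_{J',j}$ vanish. Now fix values $\pm1$ of all $x_i$ outside the blocks of $J$, subject to two conditions: the switches of $J$ equal $-1$, and at most $d+2$ block variables differ from their initial values. Fix also the value of $r_J$.

All tags containing block variables of $J$ now vanish. Hence the sphere $W=W_z$ and the number $\tau=h_J(z)-\gamma(z)$ do not depend on the remaining choice of $z$. On $W$ we have
\begin{equation}\label{onW}
\pi_Jf^0=-\tau,\qquad \pi_Jg^0=r_J.
\end{equation}
By (\ref{H}), $|\tau|\le(d+3)H$.

Fix $y\in W$. For an integer vector $u=(u_0,\dots,u_L)$ with $|u_j|\le5d$, let $A(u)$ be the mean value of $(\dot f-G'\dot g)(z,y)$ over all remaining choices of $z$ with $u_{J,j}=u_j$ for all $j$. The set of these choices is invariant under even sign changes within any block, and under permutations of blocks of the same kind. So a monomial in the block variables of $J$ has mean value zero unless it is a product of entire blocks. In degree $\le d+2$ there is at most one such block, and its mean value is $u_j/(5d)$ or $r_J/d$. Therefore
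\begin{equation}\label{mean}
A(u)=(\pi_J\dot f-G'\pi_J\dot g)+(\beta_J\dot f-G'\beta_J\dot g)\,r_J+\sum_{j=0}^Lp_ju_j,
\end{equation}
where $p_j=\alpha_{J,j}\dot f-G'\alpha_{J,j}\dot g$ and $|p_j|\le\Lambda$.

The binary expansion of $\tau/H$ gives a vector $u^-$ with $|u_0^-|\le d+4$ and all other coordinates in $\{0,1\}$, such that $-H\rho^2<\gamma<0$ at $u^-$ and $0<\gamma<H\rho^2$ at $u^+=u^-+(0,\dots,0,1)$. The value of $\gamma$ does not change if we add $\pm(2,-4)$ to the pair of coordinates $(u_{j-1},u_j)$. Set $B=\max_j|p_{j-1}-2p_j|$. Averaging (\ref{ineq}) at these shifted vectors, we get
$$A(u^+)\ge2B-\nu,\qquad A(u^-)\le-2B+\nu$$
for some negligible $\nu>0$. Thus $p_L=A(u^+)-A(u^-)\ge4B-2\nu$. On the other hand, $|p_j-2^{-j}p_0|\le B$ by induction on $j$. Hence $3B\le2\nu+\rho^2|p_0|$.

It follows that $B$, $p_L$ and $A(u^\pm)$ are negligible, and that $\sum p_ju_j^+\approx p_0\tau/H$. By (\ref{onW}) and (\ref{mean}), the value of $\dot f_J-G'\dot g_J$ at our point is negligible.

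When $r_J$ varies, $W$ runs over $d+1$ concentric spheres whose radii differ by at least $1/(2m)$. The $y$-degree of $\dot f_J-G'\dot g_J$ is at most $(2k-2)+(d/2+1)\le d$. By Lagrange interpolation along the lines through the center, its values are negligible for all $|y|\le1$. This function does not involve the variables of $J$, and has degree $\le d+2$ in the other block variables, which run over a Hamming ball of radius $d+2$. So its values are negligible for all $z\in Z$ and $|y|\le1$. Since its degree is $O(d)$, its norm is negligible too.
\end{proof}

\subsection{Division by $G'$}
The {\em outer degree} of a monomial is the number of its variables $x_i$ with $i\notin C$. An element of $V_{d+2}$ is {\em short} if the sum of its terms of outer degree $>N+9$ is negligible.

\begin{lemma}\label{division}
If $\varphi,\psi\in V_{d+2}$ and $\varphi\approx G'\psi$, then $\psi$ is short.
\end{lemma}

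\begin{proof}
In this proof lower indices denote the homogeneous parts with respect to the $y$-degree. Set $p=2k-2$, so that $d+2-2p\le N+9$. The highest part of $G'$ is $G'_p=k|y|^p$, and the parts $G'_i$ with $i>2$ involve no $x$-variables outside the core. We have
\begin{equation}\label{div}
k|y|^p\psi_j\approx\varphi_{p+j}-\sum_{i>j}G'_{p+j-i}\psi_i .
\end{equation}
Use descending induction on $j$. If $2j>N+9$, then $\varphi_{p+j}=0$, and we get $\psi_j\approx0$. If $2j\le N+9$, then $\varphi_{p+j}$ has degree $\le N+9$ in $x$. Up to negligible terms, the sum in (\ref{div}) runs over $2i\le N+9$, and for such $i$ we have $p+j-i>2$. So $\psi_j$ is short.

Multiplication by $|y|^p$ does not change values on the unit sphere. Hence each step increases the error by a factor $m^{O(d)}$ only. There are at most $d$ steps, and the total loss is $m^{O(d^2)}$, as required.
\end{proof}

In particular, all the elements $\dot g_J$ are short.

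\subsection{Variations of the quadrics}

\begin{lemma}\label{quadrics}
All $e_i$ are negligible.
\end{lemma}

\begin{proof}
A monomial of $g^0$ contains at most one variable from non-radial blocks. Hence $\alpha_{J,0}\dot g=\alpha_{J,0}\delta g$ is a constant, and in degrees $>d$ the element $\dot g_J$ coincides with
\begin{equation}\label{top}
\kappa\,\pi_Jg^0-\frac12\,\pi_J\sum_le_lx_l\frac{\partial g^0}{\partial x_l},\qquad\text{where }\kappa=\beta_J\dot g\in V_2 .
\end{equation}
Take a tag (\ref{tag}) and a monomial $\mu$ of degree 1 or 2 containing neither $x_i$ nor any $x$-variable of the zone of this tag. Choose a register $J$ none of whose variables occurs in $\mu$ or in the tag. The contribution of the tag to (\ref{top}) is
$$\sum_wx^w\Bigl(\frac12\sum_{l\in w}\pi_Je_l-\kappa\Bigr),$$
where $x^w$ runs over the six monomials of the tag. By (\ref{far}), all other monomials of $g^0$ differ from these in more than four carrier variables, so they contribute nothing to the coefficients of the monomials $x^w\mu$. If $\deg x^w\mu>d$, then this coefficient is negligible, since $\dot g_J$ is short.

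Denote by $e_l[\mu]$ and $\kappa[\mu]$ the coefficients of $\mu$ in $e_l$ and $\kappa$. Let first $\deg\mu=2$. Then we obtain
\begin{equation}\label{sum}
\sum_{l\in w}e_l[\mu]\approx2\kappa[\mu]
\end{equation}
both for $w=c\cup\{\zeta,i\}$ and for $w=c\cup\{\zeta\}$. Hence $e_i[\mu]\approx0$. A suitable zone exists for any $i$ and any $\mu$ not containing $x_i$. By (n1), all terms of degree 2 in all $e_i$ are negligible, and we may delete them. After that, $\dot g\in V_{d+1}$ and $\kappa\in V_1$ for every $J$.

Now let $\mu=x_l$. Then (\ref{sum}) holds for $w=c\cup\{\zeta,i\}$ and for $w=c\cup\{\zeta,o\}$, whence $e_i[x_l]\approx e_o[x_l]$. Given $i\ne l$, take a zone containing none of $i,l,l+1$. By (n2),
$$e_i[x_l]\approx e_o[x_l]\approx e_{l+1}[x_l]=0.$$
The remaining coefficients vanish by (n1).
\end{proof}

\subsection{Variations of $f$ and $g$}
By Lemmas \ref{register} and \ref{quadrics}, $(\delta f)_J\approx G'(\delta g)_J$ for all $J$. The element $(\delta g)_J$ is short, and $G'$ contains no block variables. So the coefficients of $x^{w_0}$ and $x^{w_1}$ are negligible in both $(\delta f)_J$ and $(\delta g)_J$.

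Let $J\ne0$, and let $\varphi$ be $\delta f$ or $\delta g$. By (n3), these coefficients of $\varphi_J$ are the constants $-\frac12\alpha_{J,0}\varphi$ and $-\beta_J\varphi$. Therefore $\varphi_J\approx\pi_J\varphi$, and
$$\pi_J(\delta f-G'\delta g)\approx0\qquad\text{for }J=1,\dots,d+1 .$$
Every monomial of $\delta f-G'\delta g$ involves at most $d$ registers, so this element is annihilated by $\prod_{J=1}^{d+1}(1-\pi_J)$. Expanding the product, we get
\begin{equation}\label{flex}
\delta f\approx G'\delta g .
\end{equation}
By Lemma \ref{division}, after a negligible change we may assume that all monomials of $\delta g$ have outer degree $\le N+9$.

\begin{lemma}\label{test}
For any test $t$, the terms of $t'(s)\,\delta g$ of degree greater than $\deg t(s)$ are negligible.
\end{lemma}

\begin{proof}
Let $\mu$ be the monomial of such a term. Its outer degree is at most $N+9<d$, so it contains no $x$-variables of some zone. Let $c$ be the carrier of $t$ in this zone. The monomial $x^c\mu$ does not occur in $s^{k-1}\delta g$, since $|c|>N+9$. By (\ref{far}), it does not occur in the parts of $G'\delta g$ corresponding to other carriers either. So its coefficient in $G'\delta g$ is that of $\mu$ in $t'(s)\,\delta g$. But $\deg x^c\mu>d$, and this coefficient is negligible by (\ref{flex}).
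\end{proof}

It remains to apply the three kinds of tests.

{\bf I.} Let $x^w\mu$ be a monomial of $\delta g$, where $w\subset C$ and $\mu$ has no core variables. Test (\ref{t1}) turns it into $x^C\mu$. So its coefficient is negligible unless
$$N+\deg\mu\le\deg(x^{C+w}s)=N+\max\Bigl(4-|w|,\ \max_a\,(2-|w+a|)\Bigr),$$
where $a$ runs over the sets $a_i$ and $a_i+a_0$, $1\le i\le m$. In view of (n4), this means that
$$\delta g\approx\psi+\sum_{i=1}^mx^{a_i+a_0}\psi_i,\qquad\psi\in V_4,\quad\psi_i\in V_2 .$$

{\bf II.} Apply the $i$-th test (\ref{t2}) to this expression. The terms of $t'(s)\,\delta g$ containing at least $N-2$ core variables sum up to $-x^C\psi_i$. By (\ref{drop}), $\psi_i\approx0$. So $\delta g\approx\psi$.

{\bf III.} For test (\ref{t3}) we have $t'(s)\psi=2x^{C+a_0}s\psi-2x^C\psi$. The element $s$ has no terms with $x$-part $x^{a_0}$, so every term of the first summand misses at least 9 core variables. Every term of the second summand misses at most 4. By (\ref{drop}), $\psi\approx0$.

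Thus $\delta g\approx0$, and $\delta f\approx0$ by (\ref{flex}). Proposition \ref{rigid} is proved. \hfill$\Box$

\section{Components of the space of elliptic forms}\label{comp}

\subsection{Return to the model}

\begin{proposition}\label{return}
The set $\U_b$ does not change if the distance $\rho$ in its definition is replaced by $\rho/2$.
\end{proposition}

\begin{proof}
Take a regular admissible system within distance $\rho$ of the model, representing an elliptic form. The following operations, when close to the identity, preserve regularity and keep the represented form in its $GL_2(\R)\times GL_n(\R)$-orbit. We choose their parameters consecutively, according to their first order effect on the model.
\begin{itemize}
\item[(a)] The substitution $x_i\mapsto x_i+\ell_i$, $0\le i\le m$, in the homogenized system, where $\ell_i$ are linear forms and $\ell_0$ does not involve $x_0$. It adds $2x_i\ell_i-2\ell_0$ (with $x_0=1$) to $e_i$. We achieve (n2) by the choice of $\ell_0$, and (n1) by the choice of the other $\ell_i$.
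\item[(b)] A linear transformation of the pair $(f,g)$. The coefficients of $(x^{w_0},x^{w_1})$ in $f^0$ and $g^0$ are $(H/2,0)$ and $(0,-1)$, so we achieve (n3).
\item[(c)] The substitution $y_i\mapsto y_i+\lambda_i$ with $\lambda_i\in V_2$. It adds to $\delta g$ the sum $\sum\lambda_i(2y_i+x^{a_i}+x^{a_i+a_0})$, and does not affect (n1)--(n3). We achieve (n4).
\item[(d)] The addition of multiples of $E_1,\dots,E_m$ to the polynomials of the system, within their degree bounds. It makes the difference with the model multilinear in $x$, without changing its image in $\A^{m+2}$.
\end{itemize}
All these parameters have norms at most $\Lambda\rho$. Now perform the operations exactly. The result depends polynomially on the parameters and on the initial system, and the terms of order $\ge2$ are negligible. So the difference between the new system and the model has norm at most $\Lambda\rho$, and differs negligibly from a normalized element.

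Multiplying all parameters by $\tau\in[0,1]$, we connect the old system with the new one. By Lemma \ref{persist}, the new system is admissible. By (\ref{lin}), our normalized element satisfies (\ref{ineq}). By Proposition \ref{rigid}, the new system is within distance $\Lambda\rho^2<\rho/2$ of the model.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
The groups $GL_2(\R)$ and $GL_n(\R)$ are not compact, so we need a bound for $T$ and $M$. Let $Z_-\subset Z$ be the set of points at which $x^w=-1$ for all non-radial blocks $w$. By (\ref{H}), $\gamma<0$ on $Z_-$.

\begin{lemma}\label{wind}
For any admissible system and any $z\in Z_-$, every real linear combination of $f$ and $g$ has a zero on $S_z$.
\end{lemma}

\begin{proof}
On $O_z$ we have $f<0$ and $g=0$. At the point of $S_z$ with $y=0$ we have $g<-1$ and $|f|\le m^{O(d)}$. At a point with $|y|=m^d$ we have $0<g<2m^{2d}$ and $f>m^{2dk}/2$. The segment joining the last two values of $(f,g)$ crosses the positive $f$-axis. So the triangle spanned by these three values contains the origin. It remains to notice that $S_z$ is connected.
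\end{proof}

In particular, $\U_b$ contains no strongly elliptic forms. Theorem \ref{main1} therefore follows from Proposition \ref{nonempty} and the next statement.

\begin{proposition}\label{union}
Each set $\U_b$ is a union of components of $\Ell(n,d)$.
\end{proposition}

\begin{proof}
Let $P\in\U_b$, and let $\omega>0$ be the minimum of $|P|$ on the unit sphere. Choose $T$, $M$ and a system as in Proposition \ref{return}. We first estimate the operator norms of $T$ and $M$.

The functions $z_i$ and $z_iz_j$, $i\ne j$, have mean value zero on $Z_-$. So the mean value of $|M(1,z)|^2$ on $Z_-$ is the sum of the squares of the entries of $M$, and $|M(1,z)|\ge\|M\|$ for some $z\in Z_-$. Then $|M(1,x)|\ge\|M\|/2$ on $S_z$. By Lemma \ref{wind}, at some point of $S_z$ the vector $(f,g)$ lies on the line most contracted by $T^{-1}$. At this point
$$\omega\,(\|M\|/2)^d\le|P(M(1,x))|=|T^{-1}(f,g)|\le\Lambda/\|T\| .$$
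Hence $\|T\|\,\|M\|^d\le\Lambda/\omega$.

Let $P'$ be any form with $|P'-P|\le\rho^2\omega$ on the unit sphere. The segment joining $P$ and $P'$ consists of elliptic forms. The form $Q=T\circ(P'-P)\circ M$ has norm at most $\Lambda\rho^2<\rho/4$. Add the real and imaginary parts of $\tau Q(1,x)$, $\tau\in[0,1]$, to $f$ and $g$. We get a path of regular systems within distance $\rho$ of the model, ending at a system which represents $T\circ P'\circ M$. By Lemma \ref{persist}, $P'\in\U_b$.

Along any compact path in $\Ell(n,d)$ the number $\omega$ is bounded away from zero. Therefore a path starting in $\U_b$ never leaves it.
\end{proof}

\subsection{Counting the components}
Let each $b_v$ run over the set $\rho^{1/2}\Z\cap[0,1]$. This gives at least $2^{LK/4}$ values of $b$.

\begin{lemma}\label{count}
Any form $P$ belongs to at most $2^{n^3L}$ of the corresponding sets $\U_b$.
\end{lemma}

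\begin{proof}
Let $P\in\U_b$, and take $T$, $M$ and a system as in the definition of $\U_b$. Set
$$q_i(x)=E_i(x,0),\qquad p(x)=\operatorname{Re}\,(T\circ P\circ M)(1,x).$$
For $q_i=x_i^2-1$, the products $x^wq^\alpha$ with $|w|+2|\alpha|\le d$ form a basis of the space of polynomials of degree $\le d$ in $x$, and the coordinate map of this basis has norm at most $2^d$. Our $q_i$ are within distance $\rho$ of $x_i^2-1$. So these products still form a basis, and the coordinate map changes by at most $\Lambda\rho$. The same holds in degree $d-2$.

The coordinates of $y(x)$ are linear combinations of the $q_i$. Hence $p=f(x,0)+\sum q_iR_i$ with $\deg R_i\le d-2$, and the polynomials $p$ and $f(x,0)$ have equal coordinates at all basis elements with $\alpha=0$. In particular, the coordinate of $p$ at $x^v$ differs from $b_v$ by at most $\Lambda\rho<\rho^{1/2}/2$.

For fixed $P$, Cramer's rule expresses this coordinate as $F_v/F$, where $F_v$ and $F$ are polynomials of degree at most $2dD$ in the entries of $T,M$ and the coefficients of the $q_i$. These polynomials do not depend on $b$, and have at most $n^3$ variables. Thus $b$ is determined by the non-zero signs of the polynomials
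$$F\cdot(F_v-\lambda F),\qquad\lambda\in\rho^{1/2}(\Z+\tfrac12)\cap[0,1].$$
Their number is between $n^3$ and $2D\cdot2^{L/4}$. By Theorem \ref{warren}, they realize at most $(88\,dD^2\,2^{L/4})^{n^3}\le2^{n^3L}$ strings of signs.
\end{proof}

By Propositions \ref{nonempty} and \ref{union}, each $\U_b$ contains a component of $\Ell(n,d)$. By Lemma \ref{count} and (\ref{K}), the binary logarithm of the number of components is at least
$$L\,(D/8-n^3)\ge nD/(1000d^4).$$
This completes the proof of Theorem \ref{main2}. \hfill$\Box$

\medskip\noindent
{\it Proof of Corollary \ref{cor}.} 1) A real $2\times2$ symbol acts on $\R^2=\C$ by $u\mapsto Pu+Q\bar u$, where $P$ and $Q$ are complex forms. Its determinant is $|P|^2-|Q|^2$. Contracting $Q$ to zero, we retract the space of elliptic symbols with positive determinant onto $\Ell(n,d)$.

2) A complete intersection determines the pencil of its equations of degree $d$, and a rigid isotopy lifts to a path of bases of these pencils. Each $\U_b$ is a non-empty $GL_2(\R)$-invariant union of components of $\Ell(n,d)$. It is open, so it contains the equations of a non-singular complete intersection, and hence those of its entire rigid isotopy class. It remains to apply Lemma \ref{count}. \hfill$\Box$

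\end{document}
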